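\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dg}{{}^\dagger}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Refined BSD and classical Selmer complexes]{On the refined Birch and Swinnerton-Dyer Conjecture\\ and classical Selmer complexes}
\author{Claude}
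\date{Autonomous unpublished manuscript}

\begin{abstract}
Burns and Macias Castillo have expressed their refined Birch and Swinnerton-Dyer Conjecture in terms of classical Selmer complexes, periods and Galois-Gauss sums, allowing wild ramification. We give a simpler proof of this theorem. It uses neither $p$-adic Hodge theory nor any case of the local epsilon constant conjecture, and it establishes the necessary integrality of Galois-Gauss sums by an elementary argument. We also show that the `Fontaine-Messing correction terms' that occur in both the conjecture and the theorem are always zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The aim of this article}

\subsubsection{}
Fix an abelian variety $A$ over a number field $k$, a finite Galois extension $F/k$ with group $G$, and an odd prime $p$.

Since the work of Mazur and Tate \cite{MT}, the leading coefficients at $z=1$ of the series $L(A,\psi,z)$ have been expected to satisfy congruences as $\psi$ ranges over the characters of $G$. The equivariant Tamagawa number conjecture of Burns and Flach \cite{BF} encodes such congruences. When $p$ is unramified in $F/\QQ$, its $p$-component was made explicit, under mild hypotheses, by Burns, Macias Castillo and Wuthrich \cite{BMW}.

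In \cite{BMC}, Burns and Macias Castillo formulate a corresponding conjecture ${\rm BSD}(A_{F/k})$ and allow $p$ to ramify. Their central result \cite[Th.~6.5]{BMC} underlies their applications to the Deligne-Gross Conjecture, modular symbols and Heegner points. It states that, under the hypotheses recalled in \S\ref{hyp}, the $p$-component of the conjectural leading term formula is equivalent to an equality
\begin{equation}\label{intro}
\delta(\mathcal{L}^*_{A,F/k})=\chi({\rm SC}_p(A_{F/k}),h)+\sum_{v\in S_{p,{\rm w}}}R_{F/k}(\tilde A^t_v)+\sum_{v\in S^*_{p,{\rm u}}}\mu_v .
\end{equation}
Here $\mathcal{L}^*_{A,F/k}$ comprises the leading coefficients, normalised by periods and Galois-Gauss sums, and ${\rm SC}_p(A_{F/k})$ is the classical Selmer complex. The first sum runs over the $p$-adic places that ramify wildly in $F$. The second, a sum of `Fontaine-Messing correction terms', runs over the $p$-adic places that are unramified in $F$ and ramified over $\QQ$.

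\subsubsection{}
The proof in \cite{BMC}, which is the only one that we know, uses the theory of Fontaine and Messing \cite{FM} at unramified places and the results of Lubin and Rosen \cite{LR} at wild places. At tame places it uses a computation with local fundamental classes of Bley and Burns \cite{BB} and Breuning's proof \cite{Br} of the tame local epsilon constant conjecture, which rests on Taylor's work \cite{T1} on Fr\"ohlich's Conjecture. Away from $p$ it uses a theorem of Holland and Wilson, which rests on work of Deligne and Henniart \cite{DH}.

Our aim is to prove the theorem without any of these results. We retain Taylor's Fixed Point Theorem and two basic properties of an invariant of Breuning that occurs in the statement. Everything else that we quote is classical.

\subsection{The main contents}

\subsubsection{}
After recalling the conjecture in \S\ref{conj sec}, we make three simplifications.

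In \S\ref{gauss sec} we treat all the relevant local Galois-Gauss sums by a single induction argument. Its one non-abelian case is settled by constructing a unit in the group ring of a cyclic group.

In \S\ref{local sec} we read Euler factors off from a presentation of the group of points over the residue field. This works both at $p$ and away from $p$, and shows that every $\mu_v$ is zero.

In \S\ref{main sec} we deduce the theorem. The cohomology of $\ZZ_p(1)$ enters only at wild places, where it cancels, and so it is never computed.

Two normalisations in \cite{BMC} need a small correction; see Remarks \ref{period rem} and \ref{sign rem}.

\subsubsection{}
The comparison of Selmer complexes, the filtration of formal groups and the final descent follow \cite{BMC}; for the descent see also \cite[Th.~4.1]{Br}. Lemma \ref{period} is essentially \cite[Lem.~4.5]{BMW}. The description of formal groups by Galois cohomology in \S\ref{hyp} is well known (cf.\ \cite{BC2}).

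The statement of Proposition \ref{gauss} is due to Taylor and to Holland and Wilson (see the proof of \cite[Lem.~6.11]{BMC}), with generalisations for $\ell\ne p$ by Yasuda \cite{Y} and Kakde \cite{K}. The reduction to elementary groups and the use of Stickelberger's Theorem are standard in this subject \cite{Fr}. The unit in Lemma \ref{gamma} is modelled on Anderson's hyperadelic gamma function \cite{An}, and the congruence used to construct it is of the kind that occurs in \cite{K}.

\subsection{General notation}
We set $d:=\dim(A)$ and write $B$ for the dual variety $A^t$. We fix an isomorphism $j:\CC\cong\CC_p$ and suppress it from the notation.

For a finite place $v$ of $k$ we write $\kappa_v$ for the residue field and $q_v$ for its order. We choose a place $w$ of $F$ above $v$, with decomposition group $G_w$, inertia group $I_w$ and Frobenius lift $\Phi_v$. We write $F_v$, $\cO_{F,v}$, $\wp_v$ and $\kappa_{F,v}$ for the products, over the places of $F$ above $v$, of the completions, valuation rings, maximal ideals and residue fields.

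We write $B_v$ for the pro-$p$ completion of $B(F_v)$, and $\tilde B_v$ for the $p$-primary part of $\mathcal{B}^0(\kappa_{F,v})$, where $\mathcal{B}^0$ is the identity component of the special fibre of the N\'eron model of $B$ at $v$. The set of finite places that ramify in $F$ is $S_{\rm r}$. The word `tame' includes `unramified', and reciprocity maps send uniformisers to arithmetic Frobenius elements.

\section{The refined conjecture}\label{conj sec}

In this section we recall the definitions from \cite[\S2, \S3]{BMC} that we need.

\subsection{Relative $K$-theory}

\subsubsection{}
Let $\Gamma$ be a finite group. We regard central units of $\CC_p[\Gamma]$ as multiplicative functions on virtual characters. The boundary map $\delta$ from central units to $K_0(\ZZ_p[\Gamma],\CC_p[\Gamma])$ is surjective, and its kernel is the group $\Nrd(\ZZ_p[\Gamma]^\times)$ of reduced norms. We call the classes in $K_0(\ZZ_p[\Gamma],\QQ_p[\Gamma])$ \emph{rational}. Classes and central units for $G_w$ are induced to $G$ without comment.

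A $\ZZ_p[\Gamma]$-module is \emph{perfect} if it is finitely generated and cohomologically-trivial. Perfect modules $P,Q$ and an isomorphism $h:\CC_p\cdot P\cong\CC_p\cdot Q$ define a class $[P,Q;h]$ that is additive for composites and for short exact sequences. If $P$ and $Q$ are free, it is $\delta(\Nrd(h))$. For a finite perfect module $Z$ we set $[Z]:=[0,Z;0]$.

If a perfect complex $C$ has finite cohomology outside degrees one and two, then an isomorphism $h:\CC_p\cdot H^1(C)\cong\CC_p\cdot H^2(C)$ defines an Euler characteristic $\chi(C,h)$. It is additive on exact triangles with compatible isomorphisms \cite[\S1.3]{FK}, and is normalised by $\chi(P[-1]\oplus Q[-2],h)=[P,Q;h]$.

\subsubsection{}
Let $\cO$ be the valuation ring of the maximal tame extension $\QQ_p^t$ of $\QQ_p$, and set $\cN(\Gamma):=\bigcup_n\Nrd({\rm GL}_n(\cO[\Gamma]))$. Taylor's Fixed Point Theorem \cite[Ch.~8]{T2} asserts that
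\begin{equation}\label{fpt}
\text{the only rational class in $\delta(\cN(\Gamma))$ is $0$.}
\end{equation}

\subsection{Statement of the conjecture}\label{statement}

We assume that the Tate-Shafarevich group of $A_F$ is finite and that the series $L(A,\psi,z)$ continue to $z=1$. Let $S$ be a finite set of places of $k$ containing $S_{\rm r}$, the archimedean places and the places of bad reduction. Let $\Sigma$ comprise the finite places in $S$ and the $p$-adic places.

\subsubsection{}
Write $L_S^*$ for the central unit whose value at $\psi$ is the leading coefficient at $z=1$ of the $S$-truncated series $L_S(A,\check\psi,z)$. If $v\notin S_{\rm r}$, then removing the Euler factor at $v$ multiplies these leading coefficients by
\[
P_v:=\det(1-\Phi_v\otimes{\rm Fr}_v^{-1})=c_v(\Phi_v)/c_v(0).
\]
Here ${\rm Fr}_v$ is the arithmetic Frobenius on the inertia invariants of $V_\ell(B)$, for any $\ell\nmid q_v$, and $c_v\in\ZZ[X]$ is its characteristic polynomial. For a $p$-adic place $v\notin S$ the Fontaine-Messing correction term is
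\[
\mu_v:=d[\kappa_{F,v}]-[\tilde B_v]-\delta(P_v^{-1}).
\]

\subsubsection{}
Fix a basis $\omega'_1,\dots,\omega'_d$ of $H^0(B,\Omega^1_B)$ that is a N\'eron basis at all $p$-adic places. It identifies the tangent space of $B_F$ with $F^d$.

Fix a $\QQ[G]$-basis $\omega_\bullet$ of $F^d$ whose $\ZZ_p[G]$-span is a direct sum $\bigoplus_{v\mid p}\Lambda_v$ with $\Lambda_v\subseteq\cO_{F,v}^d$. For $p$-adic $v\in S$ we require the exponential map of $B$ to send $\Lambda_v$ isomorphically to a submodule $X_v$ of $B_v$. We set $X_v:=B_v$ for the other $p$-adic places, and $X_v:=0$ for $v\nmid p$.

Let $T_F$ be the $p$-adic Tate module of the Weil restriction of $B_F$ to $k$. The Nekov\'a\v r-Selmer complex $C_X$ is the mapping fibre of the morphism
\[
R\Gamma(\cO_{k,\Sigma},T_F)\oplus\bigoplus_{v\in\Sigma}X_v[-1]\to\bigoplus_{v\in\Sigma}R\Gamma(k_v,T_F)
\]
given by localisation and the Kummer maps. (As $p$ is odd, the archimedean conditions in \cite{BMC} are vacuous.) The classical Selmer complex ${\rm SC}_p(A_{F/k})$ is defined in the same way with $B_v$ in place of $X_v$.

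Galois cohomology complexes are perfect \cite[Prop.~1.6.5]{FK}, and so $C_X$ is perfect whenever the $X_v$ are. The definitions give an exact triangle
\begin{equation}\label{triangle}
\bigoplus_{v\in\Sigma}(B_v/X_v)[-2]\to C_X\to{\rm SC}_p(A_{F/k})\to
\end{equation}
in which each $B_v/X_v$ is finite. For both Selmer complexes, $h$ denotes the isomorphism induced by the N\'eron-Tate height.

\subsubsection{}
For each archimedean $v$ fix an embedding $\sigma_v:F\to\CC$ above $v$ and set $H_v:=H_1(B^{\sigma_v}(\CC),\ZZ)$. If $v$ is complex, choose a basis $\{\gamma_a\}$ of $H_v$. If $v$ is real, let $g_v\in G$ be the complex conjugation of $\sigma_v$ and choose bases $\{\gamma^\pm_a\}$ of the two eigenspaces of complex conjugation on $H_v$. Then $\Omega_{\omega_\bullet}$ is the reduced norm of the period isomorphism, computed with respect to $\omega_\bullet$ and the Betti basis formed by the elements
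\begin{equation}\label{betti}
\sigma_v\otimes\gamma_a,\qquad\text{respectively}\qquad(1+g_v)\sigma_v\otimes\gamma_a^++(1-g_v)\sigma_v\otimes\gamma_a^-.
\end{equation}

By definition \cite[\S3.3]{BMC}, the equality ${\rm BSD}_p(A_{F/k})$(iv) asserts the vanishing, for every $j$, of
\[
\xi_{\rm BSD}:=\delta(L_S^*)-\delta(\Omega_{\omega_\bullet})-\chi(C_X,h)-\sum_{v\mid p,\ v\notin S}\bigl([\cO_{F,v}^d/\Lambda_v]+\mu_v\bigr).
\]

\section{Periods and Galois-Gauss sums}\label{gauss sec}

\subsection{Periods and resolvents}

Let $Y$ be the free $\ZZ_p$-module on the embeddings $\sigma:F\to\CC_p$, with $g\cdot\sigma:=\sigma\circ g^{-1}$. It decomposes as $\bigoplus_{v\mid p}Y_v$. The map $\pi(a):=\sum_\sigma\sigma(a)\cdot\sigma$ induces isomorphisms $\CC_p\otimes_{\QQ_p}F_v\cong\CC_p\cdot Y_v$. We define $Y_N$ and $\pi$ likewise for a $p$-adic field $N$.

For real $v$, let $\Omega_v^\pm$ be the absolute value of $\det(\int_{\gamma_a^\pm}\omega_b')$ and let $\psi_v^\pm$ be the multiplicity of $\pm1$ as an eigenvalue of $g_v$ in $\psi$. For complex $v$, let $\Omega_v$ be the absolute value of $\det(\int_{\gamma_a}\omega'_b,\overline{\int_{\gamma_a}\omega'_b})$. Set
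\begin{align*}
\Omega_A(\psi)&:=\prod_{v\ {\rm real}}(\Omega_v^+)^{\psi_v^+}(\Omega_v^-)^{\psi_v^-}\prod_{v\ {\rm complex}}\Omega_v^{\psi(1)},\\
w_{F/k}(\psi)&:=\prod_{v\ {\rm real}}i^{\psi_v^-}\prod_{v\ {\rm complex}}i^{\psi(1)}.
\end{align*}

\begin{lemma}\label{period}
One has $\delta(\Omega_{\omega_\bullet})=\delta(\Omega_Aw_{F/k}^d)-\sum_{v\mid p}[\Lambda_v,Y_v^d;\pi]$.
\end{lemma}

\begin{proof}
Compose the period isomorphism with $\pi$. With respect to (\ref{betti}) and the basis of $Y^d$ given by the $\sigma_v$ and, for complex $v$, the $\overline{\sigma}_v$, the composite has one diagonal block for each archimedean $v$.

At a complex place the block is the scalar matrix that defines $\Omega_v$. Conjugation multiplies its determinant by $(-1)^d$, so this determinant is $\pm i^d\Omega_v$. At a real place the block is $(1+g_v)(\int_{\gamma_a^+}\omega_b')+(1-g_v)(\int_{\gamma_a^-}\omega_b')$, and the two scalar matrices have determinants $\pm\Omega_v^+$ and $\pm i^d\Omega_v^-$. The reduced norm of the composite is therefore $\Omega_Aw_{F/k}^d$, up to reduced norms of the units $-1$, $2$ and $g_v$ of $\ZZ_p[G]$.
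\end{proof}

\begin{remark}\label{period rem}
The definitions printed in \cite[\S4.1]{BMC} omit the absolute values and have $1$ in place of $\psi(1)$ in two exponents. The above computation shows that our reading is the one required by \cite[Lem.~4.1]{BMC}.
\end{remark}

\subsection{Galois-Gauss sums}

The properties recalled here can be found in \cite{Ma} and \cite[Ch.~III]{Fr}.

\subsubsection{}
Let $N/M$ be a Galois extension of $\ell$-adic fields, with group $\Gamma$, inertia group $I$ and Frobenius lift $\Phi$. Write $\fp$, $\mathfrak{D}$ and $\mathbf{e}_M$ for the maximal ideal, absolute different and standard additive character of $M$, and $q$ for the order of its residue field. In terms of the local Galois-Gauss sums $\tau(M,\psi)$, set
\[
\tau_{N/M}(\psi):=\tau(\QQ_\ell,\Ind\psi),\qquad u(\psi):=\det(-\Phi^{-1}\mid V_\psi^I),\qquad t_{N/M}:=u\,\tau_{N/M}.
\]
The function $t_{N/M}$ is invariant under induction, because $u(\psi)$ is the leading coefficient of an Euler polynomial. Galois-Gauss sums are inductive in degree zero, and so
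\[
t_{N/M}(\psi)=\tau_M^{\psi(1)}\varepsilon_M(\psi),\quad\text{with}\quad\tau_M:=\tau(\QQ_\ell,\Ind1),\quad\varepsilon_M(\psi):=u(\psi)\tau(M,\psi).
\]
Here $\tau_M^2$ is, up to sign, the power of $\ell$ that generates the discriminant of $M$. In particular $\tau_M\in\QQ_p^t$.

Suppose that $\psi$ is linear, that $n\ge1$ is minimal with $\psi(1+\fp^n)=1$, and that $c$ generates $\fp^n\mathfrak{D}$. Then, whether or not $\psi$ is ramified,
\begin{equation}\label{sum}
\varepsilon_M(\psi)=\sum_{a\in(\cO_M/\fp^n)^\times}\psi(a/c)\,\mathbf{e}_M(a/c),
\end{equation}
and this algebraic integer divides a power of $\ell$.

\subsubsection{}
The global sum $\tau(F/k)$ is the product of the $\tau_{F_w/k_v}$ over all finite $v$. The modified sum $\tau^*(F/k)$ is obtained by inserting the factors $u$ at ramified places. At unramified and archimedean places $\delta(u)=0$. Hence, with $t_v:=t_{F_w/k_v}$,
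\begin{equation}\label{product}
\delta(\tau^*(F/k))=\sum_{v\nmid\infty}\delta(t_v),
\end{equation}
and almost all terms are zero.

Let $r$ be the reduced norm of $\pi$ with respect to a $\QQ[G]$-basis of $F$ and a basis of $Y$ consisting of embeddings. Applying $\beta\in G_\QQ$ to the coefficients of $\pi$ amounts to composing $\pi$ with the permutation $\sigma\mapsto\beta^{-1}\sigma$. Therefore
\begin{equation}\label{action}
(\beta r)(\psi)=r(\psi)\cdot{\det}_{\Ind\psi}(\beta),
\end{equation}
and similarly for $p$-adic fields. The element $\tau(F/k)$ obeys the same formula \cite[Th.~20B]{Fr}, so $\tau(F/k)/r$ lies in $\QQ[G]$. Thus, for any projective lattices $\cF_v$ in $F_v$,
\begin{equation}\label{rational}
\delta(\tau^*(F/k))-\sum_{v\mid p}[\cF_v,Y_v;\pi]\quad\text{is rational.}
\end{equation}

\begin{proposition}\label{gauss}
The following claims are valid.
\begin{itemize}
\item[(i)] If $\ell\ne p$, then $t_{N/M}\in\cN(\Gamma)$.
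\item[(ii)] If $\ell=p$ and $N/M$ is tame, then $\delta(t_{N/M})-[\cO_N,Y_N;\pi]\in\delta(\cN(\Gamma))$.
\end{itemize}
\end{proposition}

These two facts are quoted in \cite{BMC}. A reader who is content to do the same can pass directly to \S\ref{local sec}.

\subsection{The proof of Proposition \ref{gauss}}

\subsubsection{}
Set $x_{N/M}:=t_{N/M}$ in case (i). In case (ii), set $x_{N/M}:=t_{N/M}/r$, where $r$ is the reduced norm of $\pi$ with respect to $\ZZ_p[\Gamma]$-bases of $\cO_N$ and $Y_N$. For a subgroup $H$, the functions $x_{N/M}\circ\Ind_H^\Gamma$ and $x_{N/N^H}$ agree modulo $\Nrd(\ZZ_p[H]^\times)$.

By the Witt-Berman Theorem \cite[\S12.6]{Se}, the trivial character of $\Gamma$ is an integral combination of characters $\Ind_H^\Gamma\alpha$ with $\alpha$ realisable over $\QQ_p^t$ and $H=C\rtimes R$. Here $R$ has prime-power order, $C$ is cyclic of coprime order $n$, and $R$ acts on $C$ through $\Gal(\QQ_p^t(\mu_n)/\QQ_p^t)$. This Galois group is a $p$-group, and is trivial if $p\nmid n$. The action is therefore trivial and $H$ is nilpotent.

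If $x\in\cN(H)$, then $\psi\mapsto x(\alpha\cdot\psi|_H)$ lies in $\cN(\Gamma)$: realise $\alpha$ by $\rho:H\to{\rm GL}_m(\cO)$ and apply the ring homomorphism $\cO[H]\to{\rm M}_m(\cO[\Gamma])$ that sends $g$ to $\rho(g)g$. So we may assume that $\Gamma=\Delta\times\Pi$, with $\Pi$ a $p$-group and $\Delta$ nilpotent of order prime to $p$.

Then $\cO[\Gamma]$ is a product of matrix rings over $\cO[\Pi]$, indexed by the irreducible characters of $\Delta$. Each of these is induced from a linear character. After passing to a subgroup of $\Delta$, it thus suffices to prove that
\begin{equation}\label{goal}
\psi\mapsto x_{N/M}(\theta\psi)\ \text{ lies in $\cN(\Pi)$ for each linear character $\theta$ of $\Delta$.}
\end{equation}
Note that $\cN(\Pi)$ contains $\psi\mapsto a^{\psi(1)}\det_\psi(g)$ for all $a\in\cO^\times$ and $g\in\Pi$.

\subsubsection{}
We first prove (\ref{goal}) in case (ii). Then $N^\Delta/M$ is unramified and $\Pi$ is cyclic. Choose normal integral basis generators $a_1$ for $N^\Pi/M$ and $a_2$ for $N^\Delta/M$, with $a_2$ a Teichm\"uller lift, and a $\ZZ_p$-basis $\{b_i\}$ of $\cO_M$. Let $\sigma$ run over the embeddings of $M$, each extended to $N$. Computing with the basis $\{b_ia_1a_2\}$ gives, for linear $\psi$,
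\[
r(\theta\psi)=\det(\sigma b_i)\prod_\sigma z_\sigma\,\psi(y_\sigma),
\]
where $z_\sigma:=\sum_{g\in\Delta}\theta(g)\sigma(g^{-1}a_1)$ and $y_\sigma:=\sum_{g\in\Pi}\sigma(g^{-1}a_2)g$. Each $y_\sigma$ is a unit of the local ring $\cO[\Pi]$, since its augmentation $\sigma(\Tr a_2)$ is a unit. Also $t_{N/M}(\theta\psi)=\psi(c)^{-1}t_{N/M}(\theta)$ by (\ref{sum}). It remains to show that $t_{N/M}(\theta)/r(\theta)\in\cO^\times$.

The numerator lies in $\QQ_p^t$ by (\ref{sum}). So does the denominator, by (\ref{action}), since $\det_{\Ind\theta}$ has order prime to $p$ and is therefore trivial on wild inertia. As $\tau_M$ and $\det(\sigma b_i)$ have the same valuation, we need only compare the valuations of $\varepsilon_M(\theta)$ and $\prod_\sigma z_\sigma$.

Let $e$ and $f$ be the ramification and residue degrees of $M/\QQ_p$, and give $p$ valuation one. Write $\theta(a)=a^{-s}$ on $\mu_{q-1}\subset M$, and let $s_i$ be the fractional part of $p^is/(q-1)$. By Stickelberger's Theorem, $\varepsilon_M(\theta)$ has valuation $s_0+\dots+s_{f-1}$.

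By the choice of $a_1$, the element $z_{\rm id}$ generates over $\cO_{M^{\rm un}}$ the $\theta$-eigenspace of inertia in the valuation ring of $N^\Pi M^{\rm un}$. Under reciprocity, $a\in\mu_{q-1}$ multiplies a $(q-1)$-st root of a uniformiser of $M$ by $a^{-1}$. Hence $z_{\rm id}$ has valuation $s_0/e$. In the same way $z_\sigma$ has valuation $s_i/e$ if $\sigma(a)^{p^i}=a$ on $\mu_{q-1}$. Each $i$ occurs for exactly $e$ embeddings, and this proves (ii).

\subsubsection{}
We now prove (\ref{goal}) in case (i). Here $\tau_M\in\cO^\times$, so we may replace $t_{N/M}$ by $\varepsilon_M$.

Let $M_i$ be the unramified extension of $M$ of degree $p^i$. The product of the characters of $\Gal(M_i/M)$ is trivial as $p$ is odd. It follows that $\tau_{M_i}=\tau_M^{p^i}$, so that $\varepsilon$ is inductive for $M_i/M$.

The extension $N^\Delta/M$ is tame, so its inertia group $C$ and the quotient $\Pi/C$ are cyclic. Each irreducible character $\psi$ of $\Pi$ is thus induced from a tame linear character $\eta$ over some $M_i$. With $\theta_i:=\theta\circ{\rm N}_{M_i/M}$ one has
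\[
\varepsilon_M(\theta\psi)=\varepsilon_{M_i}(\theta_i\eta)\quad\text{and}\quad{\det}_\psi=\eta|_{M^\times}.
\]

Suppose that $\theta$ has conductor $\fp^n$ with $n\ge2$. Choose $c$ in (\ref{sum}) so that $\theta(1+y)=\mathbf{e}_M(-y/c)$ for $y\in\fp^{n-1}$. The same $n$ and $c$ serve for $\theta_i$. Summing over cosets of $1+\fp^{n-1}\cO_{M_i}$ shows that only the terms with $a\equiv1$ modulo $\fp$ contribute to $\varepsilon_{M_i}(\theta_i\eta)$. Hence $\varepsilon_{M_i}(\theta_i\eta)=\eta(c)^{-1}\varepsilon_{M_i}(\theta_i)$ for every $i$ and every tame $\eta$. Applying this over $M$ to the constituents of $\Ind\theta_i$ gives $\varepsilon_{M_i}(\theta_i)=\varepsilon_M(\theta)^{p^i}$. Thus
\[
\varepsilon_M(\theta\psi)=\varepsilon_M(\theta)^{\psi(1)}{\det}_\psi(c)^{-1},
\]
and (\ref{goal}) follows because $\varepsilon_M(\theta)\in\cO^\times$.

Suppose finally that $\theta$ is tame, and let $c$ generate $\fp\mathfrak{D}$. Let $W\subset\cO$ be the valuation ring of $\QQ_p^{\rm un}$, let $\kappa_i$ be the residue field of $M_i$, and set $C_i:=\kappa_i^\times\otimes\ZZ_p$. Taking norms and traces to $\kappa_0$, define
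\[
g_i:=-\sum_{a\in\kappa_i^\times}\theta({\rm N}a)\,\mathbf{e}_M(\Tr(a)/c)\,[a]\in W[C_i].
\]
This is a unit, since its augmentation divides a power of $\ell$. As $\psi(1)$ is odd, (\ref{sum}) gives
\[
\varepsilon_M(\theta\psi)=(-\theta(c))^{-\psi(1)}{\det}_\psi(c)^{-1}\eta(g_i).
\]

If $C$ is trivial, then $i=0$ and $\eta(g_0)$ is a unit of $W$ that does not depend on $\psi$, so we are done. Otherwise $q\equiv1$ modulo $p$, because the $q$-th power map on $C$ has $p$-power order. Let $p^n:=[\Pi:C]$, take $x$ as in Lemma \ref{gamma} below, and map it to $\cO[\Pi]^\times$ by the reciprocity map $C_n\to C$. The restriction of $\psi$ to $C$ is the sum of the $p^i$ Frobenius conjugates of $\eta$. Hence $\Nrd(x)(\psi)=\eta(g_i)$, and this completes the proof of Proposition \ref{gauss}.

\begin{lemma}\label{gamma}
Assume that $q\equiv1$ modulo $p$, and let $\varphi$ be the $W$-linear map $[a]\mapsto[a^q]$. For each $n$ there is a unit $x$ of $W[C_n]$ such that, for all $i\le n$, the norm map $C_n\to C_i$ sends $\prod_{0\le m<p^i}\varphi^m(x)$ to $g_i$.
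\end{lemma}

\begin{proof}
For $n=0$ take $x=g_0$. For $n>0$, let $x$ be any lift to $W[C_n]$ of a solution for $n-1$, and set ${\rm N}x:=\prod_{0\le m<p^n}\varphi^m(x)$. Let $J$ be the kernel of the surjection $W[C_n]\to W[C_{n-1}]$. It suffices to write $g_n/{\rm N}x=y^{p^n}$ with $y\in1+J^{\varphi=1}$, for then $xy$ is a solution.

If $p^s$ exactly divides $q-1$, then $C_n$ is cyclic of order $p^{s+n}$. Set $\varpi:=\zeta_p-1$. A faithful character of $C_n$ identifies $J$ with $\varpi W[\zeta_{p^{s+n}}]$, and so $J^{\varphi=1}$ with $\varpi W[\zeta_{p^s}]$. In particular, $J^{\varphi=1}$ is supported on the subgroup of $C_n$ of order $p^s$, which is fixed by $\varphi$.

By the Hasse-Davenport relation, $g_n$ maps to $g_{n-1}^p$, as does ${\rm N}x$. Thus $g_n-{\rm N}x$ lies in $J^{\varphi=1}$. We claim that it lies in $p^nJ^{\varphi=1}$. For this we need only compare coefficients at $\varphi$-fixed elements of $C_n$, modulo $p^n$.

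Let $V:W[C_{n-1}]\to W[C_n]$ be the ring homomorphism given by the Frobenius automorphism of $W$ and the inclusion $\kappa_{n-1}^\times\subset\kappa_n^\times$. In the sum defining $g_n$, the terms with $a\in\kappa_{n-1}$ add up to $V(g_{n-1})$. The other indices fall into Frobenius orbits of length $p^n$, and each such orbit contributes a multiple of $p^n$ to the coefficients in question.

Modulo $p^n$, write $x$ as a finite sum of monomials $x_b=\zeta[a]$, where $\zeta$ is a root of unity of order prime to $p$ and repetitions are allowed. Then ${\rm N}x$ is congruent to the sum of the products $\prod_m\varphi^m(x_{b(m)})$ over all functions $b$ on $\ZZ/p^n$, and $\varphi$ permutes these by translating $b$. Since $\prod_{0\le m<p}\varphi^{mp^{n-1}}(x_b)$ is obtained by applying $V$ to the image of $x_b$, the functions of period $p^{n-1}$ contribute $V(g_{n-1})$ modulo $p^n$. The other functions again fall into orbits of length $p^n$. This proves the claim.

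So $g_n/{\rm N}x$ corresponds to $1+p^n\varpi z$ for some $z\in W[\zeta_{p^s}]$. The coefficient of $X^m$ in $((1+\varpi X)^{p^n}-1)/(p^n\varpi)$ has valuation $(m-1)/(p-1)-{\rm ord}_p(m)$, which is zero for $m=1,p$ and positive otherwise. The residue field is algebraically closed, so Hensel's Lemma shows that this polynomial takes the value $z$ at some $X\in W[\zeta_{p^s}]$. We take $y:=1+\varpi X$.
\end{proof}

\section{Local points}\label{local sec}

In this section we compute the classes that arise from the modules $\tilde B_v$ and $B_v$.

\subsection{Points over residue fields}

The next two results, and their proofs, are also valid for $p=2$.

\begin{lemma}\label{euler}
Let $v$ be a finite place outside $S_{\rm r}$. If $v\mid p$, assume that $B$ has good reduction at $v$. Then $\tilde B_v$ is perfect and $[\tilde B_v]=\delta(q_v^dP_v)$.
\end{lemma}

\begin{proof}
Let $T$ be the $p$-adic Tate module of $\mathcal{B}^0(\overline{\kappa}_v)$, let $\phi$ be the Frobenius, and let $c_T$ be the characteristic polynomial of $\phi$ on $T$. Multiplication by $p$ is surjective on $\mathcal{B}^0(\overline{\kappa}_v)$, so the $p$-primary part of $\mathcal{B}^0(\kappa_w)$ is $T/(\phi^{|G_w|}-1)T$, with $\Phi_v$ acting as $\phi$. This finite module is the cokernel of $\Phi_v\otimes1-1\otimes\phi$ on the free module $\ZZ_p[G_w]\otimes T$. Hence $\tilde B_v$ is perfect and $[\tilde B_v]=\delta(c_T(\Phi_v))$.

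If $v\nmid p$, then $c_T=c_v$ by \cite[Lem.~2]{ST}. The result follows since $q_v$ and $c_v(0)$ are $p$-adic units.

If $v\mid p$, then $c_v(0)=q_v^d$. Moreover $c_v=c_Tc'$ with $c'$ congruent modulo $p$ to a power of $X$. Thus $c'(\Phi_v)$ is a unit of $\ZZ_p[G_w]$ and the result again follows.

For completeness we prove this classical factorisation by Weil's method. If $g\in\ZZ[X]$ and $p\nmid g(0)$, then $g(\phi)$ is a separable isogeny, so its degree is the order of its kernel. Hence the resultants of $g$ with $c_v$ and with $c_T$ have the same $p$-adic valuation. By continuity this extends to all $g\in\ZZ_p[X]$ with $g(0)$ a unit. Take $g=g_0+p^n$, with $g_0$ monic and irreducible and $g_0(0)$ a unit, and let $n$ grow. It follows that $g_0$ has the same multiplicity in $c_v$ as in $c_T$. As all roots of $c_T$ are units, this proves the factorisation.
\end{proof}

For a $p$-adic place $v$ define $\varrho_v(\psi):=q_v^{\dim V_\psi^{I_w}}$. By the normal basis theorem, $\kappa_w$ is free of rank $[\kappa_v:\mathbb{F}_p]$ over $\mathbb{F}_p[G_w/I_w]$. If $v$ is tame, then $\ZZ_p[G_w/I_w]$ is a projective $\ZZ_p[G_w]$-module, and so
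\begin{equation}\label{residue}
[\kappa_{F,v}]=\delta(\varrho_v).
\end{equation}
For unramified $v$ this is $\delta(q_v)$, with $q_v$ standing, as in Lemma \ref{euler}, for $\Nrd(q_v)$. That lemma therefore has the following consequence.

\begin{corollary}\label{mu}
One has $\mu_v=0$ for every $p$-adic place $v\notin S$.
\end{corollary}

\subsection{Points over completions}\label{hyp}

Let $K$ be the fixed field of a Sylow $p$-subgroup of $G$. From now on we assume the hypotheses of \cite[\S6]{BMC}:
\begin{itemize}
\item[(H$_1$)] $p$ divides no Tamagawa number of $A_K$;
\item[(H$_2$)] $A_K$ has good reduction at all $p$-adic places;
\item[(H$_3$)] at each $p$-adic place of $K$ above $S_{\rm r}$, the reduction of $A_K$ is ordinary and has no rational point of order $p$;
\item[(H$_4$)] at every other place of $K$ above $S_{\rm r}$, the reduction has no rational point of order $p$;
\item[(H$_5$)] $A$ has good reduction at all places in $S_{\rm r}$;
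\item[(H$_6$)] the Tate-Shafarevich group of $A_F$ is finite.
\end{itemize}
These also hold for $B$, by isogeny invariance and the duality of component groups. By (H$_2$) and (H$_5$), $B$ has good reduction at every $p$-adic place of $k$.

\begin{proposition}\label{points}
Each module $B_v$ is perfect. If $v\nmid p$, then $[B_v]$ equals $\delta(P_v)$ for $v\notin S_{\rm r}$ and vanishes for $v\in S_{\rm r}$. If $v\mid p$ is tame, then
\[
[B_v,\cO_{F,v}^d;\log_B]=\begin{cases}-\delta(P_v),&\text{if $v\notin S_{\rm r}$,}\\ d\,\delta(\varrho_v),&\text{if $v\in S_{\rm r}$.}\end{cases}
\]
\end{proposition}

\begin{proof}
A $p$-group acting on a non-zero finite abelian $p$-group has a non-zero fixed point. As $F/K$ is a $p$-extension, (H$_3$)--(H$_5$) therefore imply that $\tilde B_v=0$ for $v\in S_{\rm r}$. For $v\notin S_{\rm r}$ the N\'eron model commutes with base change to $F_w$, and (H$_1$) similarly implies that its component group has no $\kappa_w$-point of order $p$. Thus $B_v=\tilde B_v$ whenever $v\nmid p$, and the claims for these places follow from Lemma \ref{euler}.

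If $v\mid p$, the formal group $\hat B$ gives an exact sequence
\[
0\to\hat B(\wp_v)\to B_v\to\tilde B_v\to0.
\]
Suppose that $v$ is tame. Then every $\wp_v^n$ is projective \cite{U}. The filtrations $\hat B(\wp_v^n)$ and $(\wp_v^n)^{\oplus d}$ have isomorphic successive quotients, and $\log_B$ identifies their terms for large $n$. Hence $\hat B(\wp_v)$ is perfect and $[\hat B(\wp_v),\wp_v^{\oplus d};\log_B]=0$. It follows that $B_v$ is perfect and that
\[
[B_v,\cO_{F,v}^d;\log_B]=d[\kappa_{F,v}]-[\tilde B_v].
\]
Now apply (\ref{residue}) and Lemma \ref{euler}.

Suppose that $v$ is wild, so that $B_v=\hat B(\wp_v)$, and set $T^+:=T_p(\hat B)$. The reduction is ordinary, so $T^+$ has rank $d$ and local duality identifies $H^2(F_w,T^+)$ with the dual of $A(\kappa_w)[p^\infty]=0$. As $H^0(F_w,T^+)=0$ and $R\Gamma(F_w,T^+)$ is perfect over $\ZZ_p[G_w]$, the module $H^1(F_w,T^+)$ is perfect. By the local Euler characteristic formula its rank is $d[F_w:\QQ_p]$. The Kummer map embeds the $F_w$-points of $\hat B$ in it with torsion-free cokernel, and is therefore bijective by comparing ranks. Thus $B_v$ is perfect.
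\end{proof}

For each $p$-adic place $v$ we can now set $\vol_v:=[B_v,Y_v^d;\pi\circ\log_B]$.

\section{Classical Selmer complexes and the refined conjecture}\label{main sec}

\subsection{Statement of the main result}

\subsubsection{}
We first recall the terms at a place $v\in S_{p,{\rm w}}$. Write $N/M$ for $F_w/k_v$, keep the notation $\Gamma,I,\Phi,q$, and set $f:=[\Gamma:I]$. Let $e_\Gamma$ and $e_I$ be the idempotents of $\Gamma$ and $I$. For a central element $x$, let $\dg x$ be the result of replacing each zero component of $x$ by $1$. Set
\[
m_{N/M}:=\frac{\dg(fe_\Gamma)\,\dg((1-q^{-1}\Phi)e_I)}{\dg((1-\Phi^{-1})e_I)},\qquad c_{N/M}:=\frac{\dg((q-\Phi)e_I)}{\dg((1-\Phi)e_I)}.
\]

Choose a sufficiently small projective $\ZZ_p[\Gamma]$-lattice $\cF$ in $N$, and let $C_\cF$ be the cone of $\exp:\cF[-1]\to R\Gamma(N,\ZZ_p(1))$. Breuning's invariant (see \cite[\S3.1]{Br} or \cite[\S2]{BC1}) is
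\[
R_{N/M}:=\delta(\tau_{N/M})+U_{N/M}-[\cF,Y_N;\pi]-\chi(C_\cF,\nu)-\delta(m_{N/M}).
\]
Here $\nu:\QQ_p\cdot H^1(C_\cF)\cong\QQ_p\cong\QQ_p\cdot H^2(C_\cF)$ is given by the valuation and the invariant map, with the sign dictated by the conventions of \cite{Br}. All that we need to know of the `unramified term' $U_{N/M}$ is that, by \cite[Prop.~2.12 and 3.4]{Br},
\begin{equation}\label{breuning}
U_{N/M}\in\delta(\cN(\Gamma))\quad\text{and}\quad R_{N/M}\text{ is rational.}
\end{equation}

The \'etale discrepancy class of \cite[Def.~5.3]{BMC} is
\[
R_{N/M}(\tilde B):=\chi\bigl(R\Gamma(N,\ZZ_p(1))^d\oplus B(N)^\wedge_p[-2],\lambda\bigr)+d\,\delta(c_{N/M}).
\]
Here $\lambda$ restricts to $\exp_B\circ\log$ on $d$-tuples of principal units and induces $d$ copies of $-f\nu$ on the quotient (see Remark \ref{sign rem} for the sign). Finally,
\[
R_{F/k}(\tilde A_v^t):=d\,R_{N/M}+R_{N/M}(\tilde B).
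\]

\subsubsection{}
The normalised leading term is
\[
\mathcal{L}^*_{A,F/k}:=\frac{L^*_{S_{\rm r}}\cdot\tau^*(F/k)^d}{\Omega_A\cdot w_{F/k}^d}\prod_{v\mid p,\ v\in S_{\rm r}}\varrho_v^d.
\]

\begin{theorem}\label{main}
Assume {\rm (H$_1$)--(H$_6$)}. Then for all $j$, $S$ and $\omega_\bullet$ as in \S\ref{statement} one has
\begin{equation}\label{main eq}
\xi_{\rm BSD}=\delta(\mathcal{L}^*_{A,F/k})-\chi({\rm SC}_p(A_{F/k}),h)-\sum_{v\in S_{p,{\rm w}}}R_{F/k}(\tilde A_v^t).
\end{equation}
In particular, ${\rm BSD}_p(A_{F/k})${\rm (iv)} holds if and only if {\rm (\ref{intro})} holds for every $j$, and the last sum in {\rm (\ref{intro})} is zero.
\end{theorem}

\subsection{The proof of Theorem \ref{main}}

By Corollary \ref{mu} it is enough to prove (\ref{main eq}). We write $\xi$ for its right hand side. We set $U_v:=U_{F_w/k_v}$ and, for a tame $p$-adic place $v$, $r_v:=[\cO_{F,v},Y_v;\pi]$.

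\subsubsection{}
We first remove the cohomology of $\ZZ_p(1)$ from the wild terms. The triangle that defines $C_\cF$ gives
\[
R_{N/M}(\tilde B)=[\cF^d,B(N)^\wedge_p;\exp_B]+d\,\chi(C_\cF,\nu)+d\,\delta\bigl(\dg(-fe_\Gamma)\,c_{N/M}\bigr).
\]
On adding $d\,R_{N/M}$, the terms $\chi(C_\cF,\nu)$ cancel and the two lattice terms combine to give $-\vol_v$. Also
\begin{equation}\label{check}
\dg(-fe_\Gamma)\,c_{N/M}/m_{N/M}=\varrho_v\,u,
\end{equation}
since at an irreducible character $\psi$ of $\Gamma$ both sides equal $1$ if $\psi$ is ramified, and $-q\psi(\Phi)^{-1}$ otherwise. Therefore
\begin{equation}\label{wild}
R_{F/k}(\tilde A_v^t)=d\bigl(\delta(\varrho_v)+\delta(t_v)+U_v\bigr)-\vol_v.
\end{equation}

\subsubsection{}
By Proposition \ref{points}, all complexes in (\ref{triangle}) are perfect, and so
\[
\chi(C_X,h)=\chi({\rm SC}_p(A_{F/k}),h)+\sum_{v\in\Sigma}[B_v/X_v].
\]
Moreover $L_S^*/L^*_{S_{\rm r}}$ is the product of the $P_v$ over the finite places in $S\setminus S_{\rm r}$. Substituting these facts and Lemma \ref{period} into the definitions gives
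\[
\xi-\xi_{\rm BSD}=d\,\delta(\tau^*(F/k))+\sum_{v\in\Sigma}a_v,
\]
where the local terms $a_v$ are as follows.

If $v\nmid p$, then $a_v$ is $[B_v]$ or $[B_v]-\delta(P_v)$ according as $v$ is ramified or not. It vanishes by Proposition \ref{points}.

If $v\mid p$ and $v\notin S$, then $a_v=[\cO_{F,v}^d/\Lambda_v]-[\Lambda_v,Y_v^d;\pi]+\mu_v=-d\,r_v$.

If $v\mid p$ and $v\in S$, then $[B_v/X_v]-[\Lambda_v,Y_v^d;\pi]=-\vol_v$, and so
\[
a_v=-\vol_v+\begin{cases}-\delta(P_v),&\text{if $v$ is unramified,}\\ d\,\delta(\varrho_v),&\text{if $v$ is ramified and tame,}\\ d\,\delta(\varrho_v)-R_{F/k}(\tilde A_v^t),&\text{if $v$ is wild.}\end{cases}
\]
This equals $-d\,r_v$ in the first two cases, by Proposition \ref{points}, and $-d(\delta(t_v)+U_v)$ in the third, by (\ref{wild}).

Thus $\xi-\xi_{\rm BSD}=d\,\xi_0$, where
\[
\xi_0:=\delta(\tau^*(F/k))-\sum_{v\mid p\ {\rm tame}}r_v-\sum_{v\in S_{p,{\rm w}}}\bigl(\delta(t_v)+U_v\bigr)
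\]
no longer involves $A$.

\subsubsection{}
For wild $v$, (\ref{breuning}) shows that $\delta(t_v)+U_v$ differs from $[\cF,Y_N;\pi]$ by a rational class. Hence $\xi_0$ is rational, by (\ref{rational}). On the other hand, (\ref{product}) gives
\[
\xi_0=\sum_{v\nmid p\infty}\delta(t_v)+\sum_{v\mid p\ {\rm tame}}\bigl(\delta(t_v)-r_v\bigr)-\sum_{v\in S_{p,{\rm w}}}U_v,
\]
which lies in $\delta(\cN(G))$ by Proposition \ref{gauss} and (\ref{breuning}). So $\xi_0=0$ by (\ref{fpt}), and Theorem \ref{main} is proved. \qed

\begin{remark}\label{sign rem}
In \cite{BMC} the complex defining $R_{N/M}(\tilde B)$ is placed in degrees zero and one, and the local computations there assign the class $[P,Q;h]$ to $P[0]\oplus Q[-1]$. We have shifted it so that one convention serves throughout.

The sign of $\lambda$ on the quotient depends on the identification of $H^2(N,\ZZ_p(1))$ with $\ZZ_p$. Reversing it changes $R_{N/M}(\tilde B)$ by $d\,\delta(\dg(-e_\Gamma))$, which can have order two. The proof of \cite[Prop.~6.10]{BMC} does not distinguish $f\nu$ from $-f\nu$, and the analogue of (\ref{check}) displayed there fails by a sign at the trivial character.

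Our sign is the one for which $R_{N/M}(\tilde B)$ vanishes for tame $N/M$, as \cite[Prop.~5.5(iii)]{BMC} asserts. Indeed, for such $N/M$ the argument that gave (\ref{wild}) shows that the rational class $d\,R_{N/M}+R_{N/M}(\tilde B)$ lies in $\delta(\cN(\Gamma))$ and so vanishes, whilst $R_{N/M}=0$ by \cite[Th.~3.6]{Br}. This check plays no part in the proof above.
\end{remark}

\end{document}
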